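# Many-body Localization Transition: A Schmidt Gap Excludes a Diverging Entanglement Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two signatures of the many-body localization transition have been reported in the random-field Heisenberg chain. The Schmidt gap $\Delta$ collapses onto a scaling function with exponent $\nu>2$, and an entanglement length $\eta$, built from the logarithmic negativity, appears to diverge. We prove that these signatures cannot persist together as the chain grows. For any disorder strength and chain length, averages over broad spectral windows obey $\Delta\le\eta^{-1+o(1)}$. The incompatibility also holds for a few levels at the median of the spectrum, and at almost every other position. We further prove, without any scaling hypothesis, that $\eta$ is bounded at every negative energy density. Finally, for smooth disorder distributions we show that $\nu\ge2$ whatever the scaling dimension $a$ of the Schmidt gap, improving the known bound $\nu\ge2/(1+2a)$.

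*Introduction.–* Strong disorder can prevent an interacting chain from thermalizing [1,2]. Mathematical treatments of this many-body localization (MBL) [3] require very strong disorder and do not reach the transition to the ergodic phase (the MBLT). Knowledge of the transition therefore rests mainly on short chains and on phenomenological renormalization schemes. Exact diagonalization first gave an exponent $\nu\approx1$ [4]. This is below the bound $\nu\ge2$ of Chayes, Chayes, Fisher and Spencer [5] and of Chandran, Laumann and Oganesyan (CLO) [6].

Gray, Bose and Bayat (GBB) [7] then reported two findings for up to 20 spins. The Schmidt gap collapses with $\nu=2.35\pm0.21$. At the pseudo-critical points of this collapse, the negativity between a spin and the distant part of the chain decays almost linearly with distance, indicating a diverging entanglement length. Later numerical work found scale-invariant negativity [8] and further agreement with the exponent bound [9]. Other studies favour a discontinuity in local entanglement [10], a critical point that is itself localized [11], or $\nu=\infty$ [12].

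Exact constraints are scarce. Besides the exponent bound, the closest to ours is due to Grover [13], who deduced from strong subadditivity that a continuous transition into a thermal phase has thermal critical eigenstates. That argument concerns the von Neumann entropy, which can be extensive even when the Schmidt gap is large. Three questions remain: (i) Can both findings of GBB survive in long chains? (ii) Does the exponent bound still hold if the Schmidt gap vanishes at the transition? (iii) Where in the phase diagram can the entanglement length diverge?

In this letter we address these questions with inequalities that hold at finite size. They assume neither localization nor thermalization. The longer proofs are given in full in the supplementary material.

*Model.–* We take a ring of $L\ge8$ spins with

$$H=\sum_{i=1}^L\left(\boldsymbol S_i\cdot\boldsymbol S_{i+1}-h_iS_i^z\right).\tag{1}$$

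The fields are independent, with a common density of zero mean supported in $[-h,h]$. The flat density gives the model of Ref. [7]. We work in the sector with total $S^z=0$ or $1/2$, of dimension $D$. Its spectrum is almost surely simple, because the discriminant is a polynomial in the fields that is nonzero at $h_i=2^it$ for large $t$.

A *selection rule* picks a nonempty set of levels using only the spectrum. An overbar denotes the average over the selected eigenstates $\psi$ and then over samples. The joint distribution of the fields and $\psi$ is translation invariant. The state of spin $j$ is diagonal in $S^z_j$, and we write

$$m_j=\langle\psi|S_j^z|\psi\rangle,\qquad q=\overline{m_j^2},\qquad \epsilon=\overline{\langle\psi|H|\psi\rangle}/L .$$

Thus $q$ is the Edwards–Anderson parameter and $\epsilon$ is the energy density. Constants $C$ may change from line to line, and depend only on an upper bound for $h$.

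*Characterizing the MBLT.–* Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of the reduced state of $\lfloor L/2\rfloor$ consecutive spins. The Schmidt gap and the weight of the leading Schmidt values are

$$\Delta=\overline{\lambda_1-\lambda_2},\qquad \Lambda(r)=\overline{\textstyle\sum_{k\le e^r}\lambda_k}.$$

In particular $\Delta\le\Lambda(0)$.

For a spin $A$, let $G$ be the other spins within distance $l$ of it, and let $E$ be the rest of the ring. The averaged logarithmic negativity [14] is $\mathcal E(l)=\overline{\ln\|\rho_{AE}^\Gamma\|_1}$, with $\Gamma$ the partial transpose. As described in Ref. [7], the entanglement length is the inverse of the steepest normalized slope,

$$\frac1\eta=\max_l\frac{\mathcal E(l)-\mathcal E(l+1)}{\mathcal E(0)} .\tag{2}$$

Since $\mathcal E$ falls to zero within $\lfloor L/2\rfloor$ steps, $1\le\eta\le L/2$. Our main result says that a long entanglement length empties the top of the Schmidt spectrum.

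**Theorem 1.** *Let $1\le\xi\le\eta$, and suppose that one of the following holds.*

*(a) The selection rule is arbitrary, $\epsilon\le1/\xi$ and $\xi^3\le\eta$.*

*(b) The rule always selects at least $e^{-L/\xi}D$ levels.*

*(c) The rule selects the levels numbered $k,\dots,k+49$, with $k$ outside an exceptional set of at most $e^{-L/\xi}D$ values. This set depends only on $L$, $\xi$ and the field distribution.*

*Then, for all $r\ge0$,*

$$\Lambda(r)\le(1+r)\,\frac{\exp\left(C\sqrt{1+\ln\xi}\right)}{\xi}.\tag{3}$$

For the central half of the levels, for instance, case (b) applies with $\xi=\eta$. Hence

$$\Delta\le\eta^{-1+o(1)},\tag{4}$$

where $o(1)$ vanishes as $\eta\to\infty$, uniformly in $L$. Case (a) covers the 50 levels nearest to zero energy or to the median, for which $|\epsilon|\le CL^{-1/4}$.

The mechanism has three steps. First, a slowly decaying negativity forces each spin to be almost uncorrelated with its surroundings. Second, the leading Schmidt components of $\psi$ at different cuts are then almost orthogonal. Third, translation invariance gives these components equal average weight, so each weight must be small.

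The power in Eq. (4) is optimal among the translation-invariant ensembles to which our proof applies. Take $L$ a multiple of $4n$ and divide the ring into blocks of $2n$ spins with a uniformly random offset. In each block, pair mirror-image spins into singlets. Then $\mathcal E$ falls in $n$ equal steps, so $\eta=n$. The Schmidt gap is one when the cuts lie on block boundaries and zero otherwise, so $\Delta=1/(2\eta)$. These states are not eigenstates of Eq. (1).

*Scaling.–* The collapse of GBB asserts that $\Delta\to f(x)$ at $h=h_c+xL^{-1/\nu}$. Suppose $f(x)>0$, and fix $\xi$ so large that the right side of Eq. (3) at $r=0$ is below $f(x)/2$. Theorem 1 then gives the following.

**Corollary 1.** *Wherever $f(x)>0$, the entanglement length stays bounded as $L\to\infty$. This holds for every rule with $\limsup\epsilon\le0$, and for every rule selecting a fraction $e^{-o(L)}$ of the levels. It also holds for 50 consecutive levels at all but an exponentially small fraction of positions in the spectrum.*

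A nonnegative differentiable function is positive wherever its slope is nonzero. The corollary therefore applies at the steepest point of $f$. This is the pseudo-critical point at which the divergence was reported, so the answer to question (i) is no, for every value of $\nu$.

The theorem also constrains the half-chain entropy $S$. Since $\lambda_k\le1/k$, we have $\overline S\ge r[1-\Lambda(r)]$. For the central half of the levels this gives $\overline S\ge\eta^{1-o(1)}$. Logarithmic critical entanglement was suggested for blocks of open chains in Ref. [8]. If it holds for the half ring, then $\eta\le(\ln L)^{1+o(1)}$.

The same proof links the Schmidt gap to local thermalization.

**Corollary 2.** *For any selection rule, suppose that the mean entropy of $n$ consecutive spins tends to $n\ln2$ as $L\to\infty$, for each fixed $n$. Then $\Delta\to0$.*

At infinite temperature, a crossing of the curves at $f(0)>0$ thus means that the critical eigenstates are not locally thermal. It rules out a continuous transition into a thermal phase in the sense of Ref. [13].

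*Sample Fluctuations.–* If $\eta$ does grow as $L^y$ in the critical window, Eq. (4) forces the ansatz to carry a prefactor $L^{-a}$ with $a\ge y$. The mean theorem of CLO then gives only $\nu\ge2/(1+2a)$. For linear decay of the negativity, where $y=1$, that lower bound is at most $2/3$. We remove the dependence on $a$.

Like CLO, we need a smooth tuning parameter. Let the fields have densities $P_\gamma$ on a fixed interval, continuously differentiable in $\gamma$, with $|\partial_\gamma\ln P_\gamma|\le\alpha$. A truncated Gaussian of variable width is an example.

**Theorem 2.** *For any fixed selection rule,*

$$|\partial_\gamma\Delta|\le\alpha\,\Delta\sqrt{2L\ln(1/\Delta)}.\tag{5}$$

*If $L^a\Delta$ converges to a nonconstant function $f(x)$ at $\gamma=\gamma_c+xL^{-1/\nu}$, then $\nu\ge2$, whatever the value of $a$.*

*Proof.* We use the argument behind Talagrand's level-one inequality [15]. Let $X\in[0,1]$ be the Schmidt gap of a sample, and let $Y=\sum_i\partial_\gamma\ln P_\gamma(h_i)$. Then $\partial_\gamma\Delta=\overline{XY}$, and Hoeffding's lemma gives $\overline{e^{tY}}\le e^{t^2\alpha^2L/2}$. Jensen's inequality with weight $X/\Delta$ yields, for all real $t$,

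$$t\,\partial_\gamma\Delta/\Delta\le t^2\alpha^2L/2+\ln(1/\Delta).$$

Optimizing over $t$ gives Eq. (5). Hence $u=\sqrt{1-\ln\Delta}$ obeys $|\partial_\gamma u|\le\alpha\sqrt{L/2}$.

Choose $x$ with $f(x)>0$, where $u=O(\sqrt{\ln L})$. At any other $x'$, the value of $u$ differs by $O(L^{1/2-1/\nu})$. If $\nu<2$, the two values of $\ln\Delta$ therefore differ by $o(1)$. Then $f(x')=f(x)$ for all $x'$, a contradiction. ∎

The proof applies to any observable with values in $[0,1]$. For the central half of the levels, Eqs. (4) and (5) combine into

$$\eta\,|\partial_\gamma\Delta|\le L^{1/2+o(1)}.\tag{6}$$

So for smooth disorder the negativity cannot decay linearly across the ring at any point where the slope of $\Delta$ stays bounded away from zero. This statement uses no scaling ansatz.

*Entanglement length.–* A large $\eta$ makes the eigenstates locally close to product states. Such a state is stationary only if its magnetization is locally uniform, and then it gains no energy from the random fields. The next theorem makes this precise.

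**Theorem 3.** *For every selection rule,*

$$\overline{(m_j-m_{j+1})^2}\le\frac C\eta,\qquad|\epsilon-q|\le\frac q2+\frac C{\eta^{1/3}}.\tag{7}$$

*Consequently, whenever $q>2\epsilon$,*

$$\eta\le\frac{C}{(q-2\epsilon)^3}.\tag{8}$$

At any fixed negative energy density, which corresponds to a finite positive temperature, we obtain $\eta\le C/|\epsilon|^3$ for all $L$. This holds at every disorder strength, including on a mobility edge if there is one.

At infinite temperature, a divergence requires $q\to0$. It is therefore excluded at any critical point that retains frozen moments, as a localized one [11] would. At positive energy density, Eq. (7) shows that a divergence would require the eigenstates to separate into magnetized domains of diverging size.

*Conclusions.–* We have shown that a nonzero critical Schmidt gap and a diverging entanglement length exclude each other, and that the latter is impossible at every negative energy density. For smooth disorder, $\nu\ge2$ holds whether or not the Schmidt gap vanishes at the transition.

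These results have limits. They neither establish that a transition exists nor determine $\nu$. The constants are large, so they constrain the extrapolation of data for $L\le20$ and do not conflict with the data themselves. Theorem 2, like the CLO bound, does not cover varying the width of a flat distribution. Finally, case (a) covers a target halfway between the spectral edges when the selected levels have $\limsup\epsilon\le0$. We have not determined this sign for general $h$. If it is positive, the magnetized domains just described are the only remaining route to a divergence.

## Supplementary Material

### Loss of Negativity and Local Correlations

For entropic measures, a small loss of entanglement is known to imply approximate recoverability [16]. We need a version for the negativity of one spin, with an error almost linear in the loss.

**Lemma 1.** *Let $\psi$ be a pure state of $AGE$, with $A$ a qubit. Set $\delta=\|(|\psi\rangle\langle\psi|)^{\Gamma}\|_1-\|\rho_{AE}^\Gamma\|_1$, where $\Gamma$ acts on $A$. Then $0\le\delta\le1$, and the trace distance and mutual information obey*

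$$\|\rho_{AG}-\rho_A\otimes\rho_G\|_1\le8\sqrt\delta,\qquad I(A{:}G)\le8\delta(1-\ln\delta).\tag{S1}$$

*Proof.* Write $\psi=\sqrt{p_0}\,|0\rangle\Phi_0+\sqrt{p_1}\,|1\rangle\Phi_1$ in Schmidt form, with $p_0\ge p_1$. The case $p_1=0$ is trivial. The first norm in $\delta$ equals $1+c$, where $c=2\sqrt{p_0p_1}\ge p_1$. The second is at least one, so $\delta\le1$.

Let $N$ project onto the negative eigenspace of $\rho_{AE}^\Gamma$, with blocks $N_{ab}=\langle a|N|b\rangle$ acting on $E$. Put $W=-2N_{01}$. From $N^2=N$ we get $WW^\dagger=4N_{00}(1-N_{00})$, so $WW^\dagger\le1$ and $WW^\dagger\le4N_{00}$. Expanding $\|\rho_{AE}^\Gamma\|_1=1-2\,\mathrm{Tr}\,N\rho_{AE}^\Gamma$ gives

$$\delta=c\left(1-\mathrm{Re}\langle\Phi_1|W|\Phi_0\rangle\right)+2p_0\langle\Phi_0|N_{00}|\Phi_0\rangle+2p_1\langle\Phi_1|N_{11}|\Phi_1\rangle .$$

All three terms are nonnegative.

Introduce a qubit $A'$. Define an isometry from $E$ to $EA'$, and a target state, by

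$$V=\sqrt{1-WW^\dagger}\otimes|0\rangle+W^\dagger\otimes|1\rangle,\qquad\chi=\Phi_0\otimes\left(\sqrt{p_0}|00\rangle+\sqrt{p_1}|11\rangle\right)_{AA'}.$$

Since $\sqrt{1-WW^\dagger}\ge1-4N_{00}$,

$$\mathrm{Re}\langle\chi|V\psi\rangle\ge1-4p_0\langle\Phi_0|N_{00}|\Phi_0\rangle-p_1\left(1-\mathrm{Re}\langle\Phi_1|W|\Phi_0\rangle\right)\ge1-2\delta .$$

Thus $|\langle\chi|V\psi\rangle|^2\ge1-4\delta$, and the two states are within $4\sqrt\delta$ in trace norm. Their marginals on $AG$ are $\rho_{AG}$ and a product $\rho_A\otimes\sigma_G$. It follows that $\|\rho_G-\sigma_G\|_1\le4\sqrt\delta$ as well, which proves the first inequality.

The marginal of $V\psi$ on $AA'$ has dimension four and an eigenvalue of at least $1-4\delta$. For $\delta\le3/16$ its entropy is therefore at most $H_2(4\delta)+4\delta\ln3\le4\delta(1-\ln\delta)$, where $H_2$ is the binary entropy. Now use $I(A{:}G)\le I(AA'{:}G)\le2S(AA')$. For $\delta>3/16$ the claimed bound exceeds $2\ln2$ and holds trivially. ∎

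Let $\delta_j(l)$ be this loss for spin $j$ and gap $l$. Let $I(l)$ be the corresponding averaged mutual information, which is nondecreasing in $l$. Both trace norms lie in $[1,2]$, so Eq. (2) gives

$$\overline{\delta_j(l)}\le2\left[\mathcal E(0)-\mathcal E(l)\right]\le2l/\eta.\tag{S2}$$

By concavity, $\delta(1-\ln\delta)\le\delta\ln\xi+1/\xi$. For $l\ge1$ and $1\le\xi\le\eta$ we conclude that

$$I(l)\le16\,lT/\xi,\qquad T\equiv1+\ln\xi.\tag{S3}$$

### Stationarity and the Energy Density

Here we prove Theorem 3. Let $t_j$ be the trace-norm distance between the state of spins $j-1,\dots,j+2$ and the product of its four marginals. Detaching one spin at a time with Eq. (S1) gives $t_j\le8\sum_{i=j}^{j+2}\sqrt{\delta_i(3)}$. By Eq. (S2), $\overline{t_j^2}\le C/\eta$.

The commutator $[H,S_j^+S_{j+1}^-]$ acts on these four spins, has norm at most $C$, and has zero expectation in an eigenstate. Its diagonal part in the $S^z$ basis is $(S^z_{j+1}-S^z_j)/2$. The product of the marginals is diagonal, so $|m_j-m_{j+1}|\le Ct_j$. This proves the first part of Eq. (7).

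In the product state, $\boldsymbol S_j\cdot\boldsymbol S_{j+1}$ has expectation $m_jm_{j+1}$. Also $\overline{m_jm_{j+1}}=q-\frac12\overline{(m_j-m_{j+1})^2}$. Hence

$$\left|\overline{\langle\boldsymbol S_j\cdot\boldsymbol S_{j+1}\rangle}-q\right|\le C\eta^{-1/2}.$$

For the field energy, take $n\le L$ and put $Z_k=h_1+\dots+h_k$, so that $\overline{Z_k^2}\le kh^2$. Summation by parts gives

$$\sum_{j=1}^nh_jm_j=Z_nm_n-\sum_{k<n}Z_k(m_{k+1}-m_k).$$

Averaging and applying the Cauchy–Schwarz inequality to each term,

$$\left|\overline{h_jm_j}\right|\le h\sqrt{q/n}+C\sqrt{n/\eta}\le\frac q2+\frac{h^2}{2n}+C\sqrt{n/\eta}.$$

The choice $n=\lceil\eta^{1/3}\rceil$ proves the second part of Eq. (7). It implies $q-2\epsilon\le C\eta^{-1/3}$, which is Eq. (8). ∎

### Schmidt Vectors at Different Cuts

Let $A_i=\{i+1,\dots,i+\lfloor L/2\rfloor\}$. Let $v_i$ be the unnormalized truncation of $\psi$ to its $R$ leading Schmidt terms across $A_i|A_i^c$.

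**Lemma 2.** *Let $n\le L/2$ and $s=\{i+1,\dots,i+n\}$. Let $\Pi$ project onto the eigenvalues of $\rho_s$ above $\tau>0$, and put $\omega=\mathrm{Tr}\,\Pi\rho_s$. Then*

$$|\langle v_i|v_{i+n}\rangle|\le\omega+R^{3/2}\sqrt\tau.\tag{S4}$$

*Proof.* The vector $v_i$ is obtained from $\psi$ by a projector on $A_i^c$, and $v_{i+n}$ by a projector on $A_{i+n}$. Neither region meets $s$. So $\Pi v_i$ and $\Pi v_{i+n}$ have norm at most $\sqrt\omega$, and $|\langle v_i|\Pi|v_{i+n}\rangle|\le\omega$.

Next write $(1-\Pi)v_i=\sum_{k\le R}x_k\otimes y_k$, where the $y_k$ are the normalized Schmidt vectors on $A_i^c$. Each term is a projection of $(1-\Pi)\psi$ outside $s$. Its marginal on $s$ is therefore at most $(1-\Pi)\rho_s(1-\Pi)\le\tau$.

Regard vectors as matrices across the cut $A_{i+n}|A_{i+n}^c$. This cut splits $A_i$ into $s$ and $A_i\setminus s$. Thus $x_k\otimes y_k$ is a tensor product of two matrices with operator norms at most $\sqrt\tau$ and $1$. Hence $(1-\Pi)v_i$ has operator norm at most $R\sqrt\tau$. The matrix $v_{i+n}$ has trace norm at most $\sqrt R$, and Eq. (S4) follows. ∎

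To control $\omega$, set $b=1/300$ and $\tau=e^{-bn}$, and let $p_j=\frac12-|m_j|$ be the smaller eigenvalue of $\rho_j$. Call the segment $s$ *magnetized* if $\sum_{j\in s}p_j<n/100$, and let $\pi_n$ be the probability of this event.

If $s$ is not magnetized, then $\sigma=\bigotimes_{j\in s}\rho_j$ has norm at most $e^{-3bn}$. The rank of $\Pi$ is at most $e^{bn}$, so $\mathrm{Tr}\,\Pi\sigma\le e^{-2bn}$. We use the entropy inequality

$$\langle\phi\rangle_\mu\le D(\mu\|\mu_0)+\ln\langle e^\phi\rangle_{\mu_0},\tag{S5}$$

where $D(\cdot\|\cdot)$ is the relative entropy. Apply it to the outcomes of measuring $\Pi$ in $\rho_s$ and in $\sigma$, with $\phi=bn\Pi$. Measurement cannot increase relative entropy, so

$$bn\,\omega\le D(\rho_s\|\sigma)+e^{-bn}.$$

The quantity $D(\rho_s\|\sigma)$ is the sum of the mutual informations between each spin of $s$ and the preceding ones. Its average is at most $nI(n)$. Using $\omega\le1$ on magnetized segments, we obtain

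$$\overline\omega\le\pi_n+\left[I(n)+e^{-bn}\right]/b.\tag{S6}$$

### Iteration over Length Scales

We now compare the Schmidt spectrum at successive scales. This use of a recursion over lengths is in the spirit of Hastings' area-law argument [17].

Put $F(d)=\Lambda(bd/6)$ and $K=12/b$. Take integers $M\ge2$ and $d\ge1$ with $Md\le L/2$. Set $R=\lfloor e^{bd/6}\rfloor$ and $v=\sum_{k=0}^{M-1}v_{kd}$.

Shifting the bipartition by one site moves two spins across it, and so multiplies a Schmidt rank by at most four. The rank of $v$ across $A_0|A_0^c$ is therefore at most $MR\,4^{(M-1)d}\le e^{2Md}$.

Schmidt truncation is the best approximation of a given rank, and $\langle\psi|v_i\rangle=\|v_i\|^2$. Hence

$$\sum_{k\le e^{2Md}}\lambda_k\ge1-\|\psi-v\|^2=\sum_k\|v_{kd}\|^2-\sum_{k\ne k'}\mathrm{Re}\langle v_{kd}|v_{k'd}\rangle .$$

The left side averages to $F(KMd)$, and each $\|v_{kd}\|^2$ averages to $F(d)$. Two of these cuts are at a distance $n\ge d$, so $R^{3/2}\sqrt\tau\le e^{-bd/4}$. Equations (S4) and (S6) now give

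$$F(d)\le\frac{F(KMd)}M+600M\left[I(Md)+e^{-bd/4}+\max_{d\le n\le Md}\pi_n\right].\tag{S7}$$

In the next subsection we verify that, in each case of Theorem 1,

$$\pi_n\le C\left(e^{-bn}+T/\xi\right)\qquad\text{for all }n\le L/2.\tag{S8}$$

Inserting Eqs. (S3) and (S8) into Eq. (S7) gives, with $C\ge1$,

$$F(d)\le\frac{F(KMd)}M+CM\left[\frac{MdT}\xi+e^{-bd/4}\right].$$

This also holds when $Md>L/2$, because then $Md>\xi$ and the right side exceeds one. Iterating $J$ times and using $F\le1$, we find

$$F(d)\le M^{-J}+CM^2K^J\,\frac{dT}\xi+2CMe^{-bd/4}.$$

Choose

$$M=\lceil e^{\sqrt T}\rceil,\qquad J=\lceil\sqrt T\rceil,\qquad d=\lceil(6r+4T)/b\rceil .$$

Then $\Lambda(r)\le F(d)$, and both $M^{-J}$ and $e^{-bd/4}$ are at most $1/\xi$. Moreover $M^2K^JdT\le(1+r)e^{C\sqrt T}$. This proves Eq. (3), given Eq. (S8).

The Hamiltonian enters this derivation only through Eq. (S8). Thus Eq. (3) holds for every translation-invariant ensemble of pure states that satisfies Eq. (S8), including the singlet example of the main text, where $\pi_n=0$.

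### Rarity of Magnetized Segments

*Case (a).* On a magnetized segment the mean of $|m_j|$ exceeds $0.49$, so the mean of $m_j^2$ exceeds $0.24$. Markov's inequality gives

$$\pi_n\le5q.\tag{S9}$$

By Theorem 3, $q\le2\epsilon+C\eta^{-1/3}\le C/\xi$, which proves Eq. (S8).

We also check the energy of mid-spectrum levels. On the full Hilbert space $\mathrm{Tr}\,H^2\le CL2^L$, while $D\ge2^L/(2\sqrt L)$. So at most $D/10$ levels have energy outside $[-CL^{3/4},CL^{3/4}]$. For large $L$, this interval contains the 50 levels nearest to zero and the 50 nearest to the median.

*Case (b).* Let $\mu$ be the averaged distribution of spin configurations measured in the $S^z$ basis. Let $\mathcal N_s$ count the antiparallel bonds inside a segment $s$ of $n$ spins, and put $w_n=\mu(\mathcal N_s\le n/10)$.

In a given eigenstate, the bond $(j,j+1)$ is antiparallel with probability at most $2p_j+|m_j-m_{j+1}|$. For a magnetized segment there are therefore two possibilities. Either $\sum|m_j-m_{j+1}|>3n/100$, which by Eq. (7) has probability at most $C/\eta$. Or $\langle\mathcal N_s\rangle\le n/20$, and then a measurement gives $\mathcal N_s\le n/10$ with probability at least $1/2$. Thus

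$$\pi_n\le2w_n+C/\eta.\tag{S10}$$

An equal mixture of $k$ orthonormal states gives each configuration probability at most $1/k$. Since $D\ge2^L/(L+1)$, the hypothesis of case (b) implies

$$\mu\le L(L+1)\,e^{L/\xi}\mu_0,\tag{S11}$$

where $\mu_0$ is uniform on all $2^L$ configurations. Under $\mu_0$, disjoint segments are independent, and

$$\mu_0(\mathcal N_s\le n/10)\le e^{n/10}\left(\tfrac{1+e^{-1}}2\right)^{n-1}\le2e^{-n/4}.$$

Take $\kappa=\lfloor L/n\rfloor\ge L/(2n)$ disjoint segments. Apply Eq. (S5) with $\phi$ equal to $n/8$ times the number of them that have $\mathcal N_s\le n/10$. By translation invariance,

$$\frac{n\kappa}8\,w_n\le2\ln(L+1)+\frac L\xi+2\kappa e^{-n/8}.$$

Because $\xi\le L$, we have $\ln(L+1)/L\le\ln(\xi+1)/\xi\le T/\xi$. Therefore

$$w_n\le48\,T/\xi+16\,e^{-n/8}.\tag{S12}$$

Together with Eq. (S10), this proves Eq. (S8).

*Case (c).* Equation (S10) holds for every rule, so it suffices to count the starting positions $k$ that violate Eq. (S12). Fix $n$, and let $\mathcal K_n$ be the set of these positions. Suppose that $|\mathcal K_n|\ge e^{-L/\xi}D/L$.

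Each level belongs to at most 50 of the windows. The equal mixture of the windows in $\mathcal K_n$ therefore gives each configuration probability at most $1/|\mathcal K_n|$. This mixture is translation invariant and satisfies Eq. (S11), so it satisfies Eq. (S12). That is a contradiction, since $w_n$ is linear in $\mu$.

The union of the sets $\mathcal K_n$ over $n\le L/2$ thus has fewer than $e^{-L/\xi}D$ elements. This completes the proof of Theorem 1. ∎

*Proof of Corollary 2.* If all fixed blocks approach maximal entropy, then $q\to0$ and $I(l)\to0$ for each fixed $l$. Equations (S7) and (S9) give

$$\limsup_{L\to\infty}\Delta\le1/M+600Me^{-bd/4}.$$

Let $d\to\infty$, and then $M\to\infty$. ∎
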